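\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\bf 1}}
\def\sH{{\mathcal H}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\title{\Large\bf Necessary and sufficient conditions for the boundary Harnack principle for subordinate killed L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a subordinate Brownian motion with weak scaling at infinity, and let $Y^D$ be obtained by killing $Z$ outside a bounded open set $D$ and then subordinating with Laplace exponent $\psi$. Kim, Song and Vondra\v{c}ek proved the boundary Harnack principle for $Y^D$ when $D$ is $C^{1,1}$ and the scaling indices of $\psi$ lie in $(1/2,1)$.

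We show that, for every bounded open set and every unbounded $\psi$, the principle holds if and only if the expected lifetime of $Y^D$ is at most a constant times the expected exit time of $Z$ from $D$. We characterize the scale invariant principle whenever $D$ is $\kappa$-fat or the upper scaling index of $\psi$ is less than one, and we prove the Carleson estimate in all bounded $\kappa$-fat sets with a constant independent of $\psi$. In $C^{1,1}$ sets the principle holds exactly when $\int_1^\infty\lambda^{-1/2}\psi(\lambda)^{-1}d\lambda<\infty$, and it is scale invariant exactly when the lower scaling index of $\psi$ exceeds $1/2$. If the integral diverges, the principle fails in every bounded open set.
\end{abstract}

\section{Introduction}

Let $Z$ be a subordinate Brownian motion in $\R^d$, $d\ge2$, with generator $-\phi(-\Delta)$, where $\phi$ satisfies the weak scaling condition \eqref{e:phi}. Given a bounded open set $D$, let $Z^D$ be $Z$ killed at its first exit time $\tau$ from $D$, and let $T$ be an independent subordinator with Laplace exponent $\psi$. The subordinate killed L\'evy process $Y^D_t:=Z^D(T_t)$ has generator
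$$
-\psi\big(\phi(-\Delta)_{|D}\big).
$$
When $\phi$ and $\psi$ are powers, these operators form a scale of fractional Laplacians in $D$ which joins the restricted one to the spectral one.

This paper is about the boundary Harnack principle (BHP) for $Y^D$. Let $\sH(Q,r)$ be the class of non-negative functions that are harmonic for $Y^D$ in $D\cap B(Q,r)$, with zero boundary values on $\partial D\cap B(Q,r)$; see Definition \ref{d:H}. We say that the BHP holds if, for all sufficiently small $r>0$, one can find $c_r$ such that
\begin{equation}\label{e:bhp}
f(x)g(y)\le c_rf(y)g(x)\qquad\text{for } Q\in\partial D,\ \ f,g\in\sH(Q,r),\ \ x,y\in D\cap B(Q,r/2).
\end{equation}
It is called scale invariant when $c_r$ does not depend on $r$.

For $Z^D$ itself the scale invariant BHP is valid in every open set \cite{BKK08,KSV12}. The general forms of this result \cite{BKK15,CC} rest on comparability assumptions on the jumping kernel. They do not apply to $Y^D$, whose kernel may vanish at the boundary. The boundary theory of $Y^D$ was developed by Kim, Song and Vondra\v{c}ek \cite{KSV20}, after their study \cite{KSV19} of the Brownian case. They assumed that $\psi$ is a complete Bernstein function with
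\begin{equation}\label{e:psi}
b_1(R/r)^{\gamma_1}\le\psi(R)/\psi(r)\le b_2(R/r)^{\gamma_2},\qquad 1\le r\le R,
\end{equation}
where $0<\gamma_1\le\gamma_2<1$. They proved the Carleson estimate in $\kappa$-fat sets satisfying an exterior volume condition. In $C^{1,1}$ sets they proved the scale invariant BHP when $\gamma_1>1/2$, and discovered that the BHP fails for $\psi(\lambda)=\lambda^\gamma$, $\gamma\le1/2$. This led to a theory of stable-like kernels decaying at the boundary, in which the BHP and its failure have been established in the half-space \cite{KSV23,KSV24} and in $C^{1,1}$ sets \cite{CKSV24}. See also \cite{CKSV22} for heat kernel estimates and \cite{BW} for semilinear equations. These results on the BHP need a smooth boundary, and they do not decide critical cases such as $\psi(\lambda)\asymp\lambda^{1/2}\log^q\lambda$.

In this paper $D$ is an arbitrary bounded open set, and the only standing assumption on $T$ is that it is not compound Poisson, that is, $\psi$ is unbounded. Let $\zeta$ be the lifetime of $Y^D$. The first main result, Theorem \ref{t:bhp}, says that \emph{the BHP holds if and only if}
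\begin{equation}\label{e:A}
\E_x\zeta\le C\,\E_x\tau,\qquad x\in D,
\end{equation}
and that the decay rate is then $\E_x\tau$.

The second main result, Theorem \ref{t:si}, concerns scale invariance. Let $V(t)\asymp1/\psi(1/t)$ be the renewal function of $T$. \emph{The condition
\begin{equation}\label{e:B}
\E_xV(\tau\wedge t)\le C\,V(t)\,\P_x(\tau>t),\qquad x\in D,\ 0<t\le1,
\end{equation}
implies the scale invariant BHP. It is also necessary if $D$ is $\kappa$-fat, or if the upper bound in \eqref{e:psi} holds with some $\gamma_2<1$.} Thus for the subordinators of \cite{KSV20} both principles are characterized in all bounded open sets. If $D$ is not $\kappa$-fat and at the same time $\psi$ has upper index one, we obtain for the scale invariant principle only a sufficient condition and a necessary one. Example \ref{x:gap} shows that neither is a criterion in that case. We also prove the Carleson estimate in all bounded $\kappa$-fat sets, with no exterior condition and uniformly in $T$; see Theorem \ref{t:carleson}.

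The criteria can be evaluated. If $D$ is $C^{1,1}$, or merely satisfies an interior ball condition, then the BHP is equivalent to
\begin{equation}\label{e:I}
\int_1^\infty\frac{d\lambda}{\lambda^{1/2}\psi(\lambda)}<\infty,
\end{equation}
and the scale invariant BHP is equivalent to the lower bound in \eqref{e:psi} with some $\gamma_1>1/2$. So for $\psi(\lambda)\asymp\lambda^{1/2}\log^q\lambda$ the BHP holds exactly when $q>1$, and it is never scale invariant. If \eqref{e:I} fails, the BHP fails in every bounded open set. For $\psi(\lambda)=\lambda^\gamma$, each $\kappa$-fat set has a critical exponent in $[1/2,1)$, and this exponent can be arbitrarily close to $1$ for convex sets.

The proofs use no two-sided estimates of the Green function or jumping kernel of $Y^D$. Instead we stop $Z$ at a time $\sigma$ for which $(\sigma,Z_\sigma)$ has a well controlled density, and observe $Y^D$ when $T$ first passes $\sigma$. The idea of regularizing an exit distribution comes from \cite{BKK08,BKK15}. The passage of $T$ over an exit time of $Z$ was used in \cite{SV08}. Testing the BHP with exterior data that concentrate at a distant boundary point is the idea of \cite[Section 9]{KSV20}. We place that point at an end of a diameter of $D$, where an exterior ball is always available.

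Section \ref{s:prelim} contains the setting. The time $\sigma$ is constructed in Section \ref{s:exit} and applied to harmonic functions in Section \ref{s:ce}. The two main theorems are proved in Sections \ref{s:bhp} and \ref{s:si}, and the explicit criteria in Section \ref{s:explicit}.

The letters $c,C$ denote positive constants that may change from line to line. In Sections \ref{s:prelim}--\ref{s:ce} they depend only on $d$, $\phi$ and $R_D:=\mathrm{diam}(D)$, unless stated otherwise. Later they may depend on $D$ and $\psi$. We write $f\asymp g$ for $cg\le f\le Cg$, $\delta_U(x):=\mathrm{dist}(x,U^c)$ and $\la f,g\ra:=\int_Dfg\,dx$. The exit times of $Z$ and $Y^D$ from $U$ are $\tau^Z_U$ and $\tau_U$; they are zero for starting points outside $U$. Functions on $D$ are extended by zero to $D^c$ and to the cemetery.

\section{Preliminaries}\label{s:prelim}

The process $Z$ has characteristic exponent $\phi(|\xi|^2)$. As in \cite{KSV20}, $\phi$ is a complete Bernstein function with $\phi(0+)=0$, $\phi(1)=1$ and
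\begin{equation}\label{e:phi}
a_1(R/r)^{\delta_1}\le\phi(R)/\phi(r)\le a_2(R/r)^{\delta_2},\qquad1\le r\le R,
\end{equation}
where $0<\delta_1\le\delta_2<1$. Put $\Phi(r):=1/\phi(r^{-2})$; we often write $t_r:=\Phi(r)$. Let $j(|y|)$ be the L\'evy density of $Z$, which is decreasing in $|y|$, and let $p$ be its transition density. The semigroup $P^D_t$ of $Z^D$ has a continuous symmetric density $p^D$.

We use the following facts from \cite[Sections 2 and 3]{CKS}. Fix $M>0$. For $0<r\le R\le M$, $|x-y|\le M$, $0<t\le1$ and $a>0$,
\begin{gather}
c\Big(\frac Rr\Big)^{2\delta_1}\le\frac{\Phi(R)}{\Phi(r)}\le\Big(\frac Rr\Big)^2,\qquad j(r)\asymp\frac1{r^d\Phi(r)},\qquad j(r)\le C\Big(\frac Rr\Big)^{d+2}j(R),\label{e:j}\\
p(t,x,y)\asymp\Phi^{-1}(t)^{-d}\wedge tj(|x-y|),\label{e:p}\\
\P_x\big(\tau^Z_{B(x,r)}>at_r\big)\ge c(a)>0.\label{e:stay}
\end{gather}
If $B$ is a bounded $C^{1,1}$ open set, integration of \cite[Theorem 1.5]{CKS} gives
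\begin{equation}\label{e:ball}
\P_x(\tau^Z_B>t)\asymp1\wedge\big(\Phi(\delta_B(x))/t\big)^{1/2}\quad(t\le1),\qquad\E_x\tau^Z_B\asymp\Phi(\delta_B(x))^{1/2},
\end{equation}
with constants depending on the diameter and the $C^{1,1}$ characteristics of $B$. For all $r>0$ we have (see \cite{BGR14})
\begin{equation}\label{e:pruitt}
\int_{\R^d}\big(1\wedge|y|^2r^{-2}\big)j(|y|)\,dy\le C/t_r.
\end{equation}
Apply Dynkin's formula to a smooth non-negative function that vanishes at $x$, equals $1$ off $B(x,r)$, and has second derivatives of order $r^{-2}$. By \eqref{e:pruitt}, for all $r>0$ and all stopping times $\vartheta$,
\begin{equation}\label{e:dynkin}
\P_x\big(\tau^Z_{B(x,r)}\le\vartheta\big)\le Ct_r^{-1}\,\E_x\big[\tau^Z_{B(x,r)}\wedge\vartheta\big].
\end{equation}

From now on $D$ is a non-empty bounded open set, $\tau:=\tau^Z_D$, and
$$
S_t(x):=\P_x(\tau>t),\qquad u_t(x):=\E_x[\tau\wedge t]=\int_0^tS_s(x)\,ds,\qquad h(x):=u_\infty(x)=\E_x\tau.
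$$
The ratio $u_t/t$ is non-increasing in $t$ and dominates $S_t$. Since $h$ is bounded and $h\le u_1+S_1\|h\|_\infty$,
\begin{equation}\label{e:uh}
u_t\ge tu_1\ge c\,t\,h,\qquad0<t\le1.
\end{equation}
By compactness, for each $r>0$ there is $r_1=r_1(D,r)>0$ such that
\begin{equation}\label{e:compact}
D\cap B(Q,r)\text{ contains a ball of radius $r_1$ for every }Q\in\overline D.
\end{equation}
The set $D$ is $\kappa$-fat if one can take $r_1=\kappa r$ for all small $r$. After decreasing $\kappa$, we may assume this for all $r\le1$. The next lemma is standard; compare \cite{BGR10} and \cite[Section 4]{CKS}.

\begin{lemma}\label{l:jump}
Let $x\in D$, $r\le1\vee R_D$, $a\ge1$ and $B(A,\kappa r)\subset D\cap B(x,r)$. Then
$$
P^D_t\1_{B(A,\kappa r)}(x)\ge c(\kappa,a)\,u_{t_r}(x)/t_r,\qquad t_r\le t\le at_r.
$$
In particular, if $D$ is $\kappa$-fat, there is $C_0=C_0(\kappa)$ such that
\begin{equation}\label{e:F}
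u_t(x)\le C_0\,t\,S_t(x),\qquad x\in D,\ 0<t\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be the entrance time of $Z$ into $\overline{B(A,\kappa r/2)}$. Put $q:=\P_x(\eta\le t_r,\,\eta<\tau)$ and $\vartheta:=\eta\wedge\tau\wedge\tau^Z_{B(x,r)}\wedge t_r$. The L\'evy system formula and \eqref{e:j} give $q\ge c\kappa^d\E_x\vartheta/t_r$. Hence, by \eqref{e:dynkin},
$$
u_{t_r}(x)\le\E_x\vartheta+t_rq+t_r\P_x\big(\tau^Z_{B(x,r)}\le\vartheta\big)\le C\kappa^{-d}t_rq.
$$
Now use the strong Markov property at $\eta$ and \eqref{e:stay}.
\end{proof}

Write $\psi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\nu(dt)$. We assume throughout that $b>0$ or $\nu(0,\infty)=\infty$. Then $T$ is strictly increasing. Its renewal function $V(t):=\int_0^\infty\P(T_s\le t)\,ds$ is continuous, unbounded and subadditive, $V(0)=0$, and
$$
\int_0^\infty e^{-\lambda t}V(dt)=1/\psi(\lambda)\asymp V(1/\lambda)
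$$
with absolute constants; see \cite[Chapter III]{Be}. Subadditivity gives $V(t)\le(1+t/s)V(s)$ for all $s,t>0$. So every random variable $0\le X\le t$ satisfies
\begin{equation}\label{e:V}
\frac{V(t)}{2t}\,\E X\le\E V(X)\le2V(\E X).
\end{equation}
Let $L_s:=\inf\{t:T_t>s\}$, let $O_s:=T_{L_s}-s$ be the overshoot, and put
$$
v_t(x):=\E_xV(\tau\wedge t)=\int_0^tS_s(x)V(ds)=\E_x[L_t\wedge\zeta].
$$
The function $\E_x\zeta=\E_xV(\tau)\le2V(h(x))$ is bounded, and
\begin{equation}\label{e:zeta}
V(t)S_t(x)\le v_t(x)\le\E_x\zeta\le v_t(x)+S_t(x)\sup_z\E_z\zeta.
\end{equation}
Thus $\E_x\zeta\asymp v_t(x)$ for each fixed $t$, with constants depending on $t$ and $\psi$.

Let $\vartheta$ be a finite stopping time of a filtration that is independent of $T$ and in which $Z$ is a L\'evy process. Given this filtration, $L_\vartheta$ is a stopping time of $T$. Given $T$, the time $T_{L_\vartheta}=\vartheta+O_\vartheta$ is a stopping time for $Z$. It follows that $Y^D$ has the strong Markov property at $L_\vartheta$.

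\begin{defn}\label{d:H}
A Borel function $f:D\to[0,\infty)$ is regular harmonic in an open set $U\subset D$ if $f(x)=\E_xf(Y^D_{\tau_U})$ for $x\in U$. It is harmonic in $U$ if it is regular harmonic in each relatively compact open subset of $U$. For $Q\in\overline D$, the class $\sH(Q,r)$ consists of the functions that are regular harmonic in $D\cap B(Q,r')$ for every $r'<r$.
\end{defn}

Regular harmonicity is the usual form of the zero boundary condition in irregular sets. The class $\sH(Q,r)$ contains the functions considered in \cite{KSV20}; compare Lemma 5.1 there.

\begin{lemma}\label{l:class}
If $f$ is harmonic in $D\cap B(Q,r)$ and vanishes continuously on $\partial D\cap B(Q,r)$, then $f\in\sH(Q,r)$.
\end{lemma}

\begin{proof}
Let $r'<r$, $U:=D\cap B(Q,r')$ and $U_n:=\{x\in U:\delta_D(x)>1/n\}$. Since $\sup_{U\setminus U_n}f\to0$, we have $f(x)=\lim_n\E_x[f(Y^D_{\tau_U});\tau_{U_n}=\tau_U]$ for $x\in U$. By quasi-left continuity, $Z([0,t])$ is relatively compact in $D$ for all $t<\tau$. So on $\{Y^D_{\tau_U}\in D\}$ we have $\tau_{U_n}=\tau_U$ for large $n$, and monotone convergence applies.
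\end{proof}

\section{Exit time estimates}\label{s:exit}

In this section and the next, $Q\in\overline D$ and $0<r\le1$. Put
$$
w(y)=w_{Q,r}(y):=j(r\vee|y-Q|)\1_D(y).
$$
By \eqref{e:j} and \eqref{e:pruitt}, $\|w\|_1\le C/t_r$. We construct a regularized exit time by marking some jumps of $Z$, in the manner of \cite{Me}.

\begin{lemma}\label{l:sigma}
There are $c_0>0$ and a stopping time $\sigma$, of an enlarged filtration independent of $T$ in which $Z$ is a L\'evy process, with the following properties. Let $x\in D\cap B(Q,r/2)$, $\lambda_r:=c_0/t_r$ and
$$
a_s(x):=\P_x(\sigma\wedge\tau>s),\qquad k_s(x):=e^{-\lambda_rs}\big(S_{s\wedge t_r}(x)+u_{t_r}(x)/t_r\big).
$$
\begin{itemize}
\item[\rm(i)] $\P_x$-a.s., $\sigma<\infty$ and $Z_s\in B(Q,\sqrt3r/2)$ for all $s<\sigma$.
\item[\rm(ii)] $S_s(x)-a_s(x)\le Ct_r^{-1}\int_0^sa_t(x)\,dt\le Cu_s(x)/t_r$ for all $s>0$.
\item[\rm(iii)] $a_s(x)\le Ck_s(x)$, and the measure $\P_x(\sigma\in ds,\,Z_\sigma\in dy,\,\sigma<\tau)$ has a density lying between $c\,a_s(x)w(y)$ and $Ck_s(x)w(y)$.
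\end{itemize}
\end{lemma}

\begin{proof}
On $B:=B(Q,\sqrt3r/2)$ define
$$
\rho(z):=\tfrac34-|z-Q|^2/r^2,\qquad F(z):=\rho(z)^{-d-2},\qquad\ell(z):=\eps r\rho(z),
$$
where $\eps\le1/8$ will be chosen below. If $|y|\le\ell(z)$, then $|\rho(z+y)-\rho(z)|\le\rho(z)/4$, and so $|\nabla^2F(z+y)|\le CF(z)(r\rho(z))^{-2}$.

Using independent uniform variables, mark a jump of $Z$ from $z\in B$ to $z+y$ with probability $j(|y|\vee\ell(z))/j(|y|)$. Let $\sigma$ be the infimum of the times of marked jumps. Marked jumps from $z$ have intensity $j(|y|\vee\ell(z))\,dy$. Their total rate is $q(z)\asymp1/\Phi(\ell(z))$, with constants independent of $\eps$. Unmarked jumps are symmetric and shorter than $\ell(z)$. By Taylor's formula and \eqref{e:pruitt}, the generator of $Z$ killed at $\sigma$, applied to $F$, is
$$
\mathrm{p.v.}\!\int_{|y|<\ell(z)}\big(F(z+y)-F(z)\big)\big(j(|y|)-j(\ell(z))\big)dy-q(z)F(z)\le\frac{C\eps^2-c}{\Phi(\ell(z))}F(z).
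$$
Fix $\eps$ and $c_0$, depending only on $d$ and $\phi$, so that this is at most $-\lambda_rF(z)$.

Let $M_s:=e^{\lambda_rs}F(Z_s)\1_{\{s<\sigma\}}$, and let $\tau_n$ be the exit time of $Z$ from $\{\rho>1/n\}$. By It\^o's formula $M_{s\wedge\tau_n}$ is a supermartingale, so $\P_x(\tau_n<\sigma)\le F(x)n^{-d-2}$. Hence a.s.\ $\sigma\le\tau_n<\infty$ for some $n$. This proves (i) and shows that $\sigma$ is the time of a marked jump. By Fatou's lemma $M_s$ is a supermartingale, and so is $M_s\1_{\{s<\tau\}}$.

Let $\eta:=\sigma\wedge\tau^Z_{B(x,r/4)}$. On $\overline{B(x,r/4)}$ we have $\rho\ge3/16$, and so $q\le C/t_r$. Together with \eqref{e:dynkin} this gives
\begin{equation}\label{e:eta}
\P_x(\eta\le\tau\wedge s)\le Ct_r^{-1}\E_x[\eta\wedge\tau\wedge s]\le Ct_r^{-1}\int_0^sa_t(x)\,dt.
\end{equation}
Since $S_s(x)-a_s(x)=\P_x(\sigma\le s<\tau)$, (ii) follows.

Put $s':=s\wedge t_r$. An unmarked jump reduces $\rho$ by at most a quarter, so $M_{\eta\wedge s'}\le C$. Optional stopping and \eqref{e:eta} yield
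\begin{equation}\label{e:lyap}
\E_x[F(Z_s);s<\sigma\wedge\tau]\le Ce^{-\lambda_rs}\,\P_x(\eta\wedge s'<\tau)\le Ck_s(x).
\end{equation}
As $F\ge1$, we get $a_s(x)\le Ck_s(x)$. By the compensation formula, the density in (iii) equals $\E_x[j(|y-Z_s|\vee\ell(Z_s));s<\sigma\wedge\tau]$ for $y\in D$. For $z\in B$,
$$
\tfrac\eps2\rho(z)\,(r\vee|y-Q|)\le|y-z|\vee\ell(z)\le2(r\vee|y-Q|),
$$
so $cw(y)\le j(|y-z|\vee\ell(z))\le CF(z)w(y)$ by \eqref{e:j}. Now (iii) follows from \eqref{e:lyap}.
\end{proof}

Formula \eqref{e:fact} below is a version of the approximate factorization of \cite{BKK08,KSV12}.

\begin{lemma}\label{l:fact}
For $x\in D\cap B(Q,r/2)$,
\begin{gather}
\int_0^{t_r}a_s(x)V(ds)\ge c\,v_{t_r}(x),\qquad\int_0^\infty k_s(x)V(ds)\le Cv_{t_r}(x),\label{e:ak}\\
u_t(x)\asymp u_{t_r}(x)\big(1+\la w,u_t\ra\big),\qquad t_r\le t\le\infty.\label{e:fact}
\end{gather}
Taking $T_t=t$, one may replace $V(ds)$ and $v_{t_r}$ in \eqref{e:ak} by $ds$ and $u_{t_r}$.
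\end{lemma}

\begin{proof}
For the first inequality, integrate Lemma \ref{l:sigma}(ii) over $(0,t_r)$ against $V(ds)$ and apply \eqref{e:V} to $X=\sigma\wedge\tau\wedge t_r$. The second integral is at most $v_{t_r}(x)+2u_{t_r}(x)/(t_r\psi(\lambda_r))$, and \eqref{e:V} applies again. Next, by the strong Markov property,
$$
u_t(x)\le\E_x[\sigma\wedge\tau]+\E_x[u_t(Z_\sigma);\sigma<\tau],\qquad2u_t(x)\ge u_{2t}(x)\ge\E_x[u_t(Z_\sigma);\sigma\le t_r,\,\sigma<\tau].
$$
Lemma \ref{l:sigma}(iii), \eqref{e:ak} and $u_t\ge u_{t_r}$ now give \eqref{e:fact}.
\end{proof}

\begin{lemma}\label{l:kernel}
For $y,z\in D$ and $t>0$,
\begin{gather}
p^D(t,y,z)\le Cj(r)u_t(y)\qquad\text{if }|y-z|>r,\label{e:off}\\
\int_0^{t_r}P^D_sw(y)\,ds\le Cu_{t_r}(y)w(y).\label{e:w}
\end{gather}
\end{lemma}

\begin{proof}
We use the time $\sigma$ built for the center $y$ and the radius $r$. Since $u_s/s$ is non-increasing, $\int_0^tk_s(y)\,ds\le Cu_t(y)$ for all $t$. If $\chi\ge0$ vanishes on $B(y,r)$, then
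$$
P^D_t\chi(y)=\E_y\big[P^D_{t-\sigma}\chi(Z_\sigma);\sigma\le t,\,\sigma<\tau\big]\le Cj(r)u_t(y)\|\chi\|_1.
$$
As $p^D$ is continuous, \eqref{e:off} follows.

Every $z$ is at distance at least $|y-Q|/2$ from $Q$ or from $y$. Therefore $w(z)\wedge w_{y,r}(z)\le Cw(y)$, and so $\la w_{y,r},w\ra\le Cw(y)/t_r$. Also $w\le Cw(y)$ on $B(y,r)$. By \eqref{e:p}, these two facts give $P^D_sw\le Cw$ on $D$ for $s\le t_r$. Splitting according to whether $s<\sigma$, we obtain for $s\le t_r$
$$
P^D_sw(y)\le Cw(y)S_s(y)+Cu_{t_r}(y)\la w_{y,r},w\ra\le Cw(y)\big(S_s(y)+u_{t_r}(y)/t_r\big).
$$
Integration in $s$ gives \eqref{e:w}.
\end{proof}

\begin{lemma}\label{l:exitY}
If $U:=D\cap B(Q,r)$, then $\E_x\tau_U\le Cv_{t_r}(x)$ for all $x\in U$.
\end{lemma}

\begin{proof}
By \eqref{e:p}, $\P_z(Z_{t_r}\in B(z,2r)\setminus B(Q,r))\ge c_1$ for every $z$. So $\P_x(Z_t\in B(Q,r))\le1-c_1$ for all $t\ge t_r$. The strong Markov property at $L_{t_r}$ gives
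$$
\E_x\tau_U\le v_{t_r}(x)+\big((1-c_1)\wedge S_{t_r}(x)\big)\sup_z\E_z\tau_U.
$$
The supremum is finite, hence at most $V(t_r)/c_1$. Now use $V(t_r)S_{t_r}\le v_{t_r}$.
\end{proof}

\section{Carleson estimate}\label{s:ce}

For $f\in\sH(Q,r)$ define a function $m$ and a measure $\Gamma$ on $[0,\infty)$ by
$$
m(s):=\la w,P^D_sf\ra,\qquad\Gamma(ds):=b\,m(0)\delta_0(ds)+\Big(\int_{(s,\infty)}m(t-s)\nu(dt)\Big)ds.
$$
For $s_0>0$ we have
\begin{equation}\label{e:Gamma}
\Gamma[0,s_0]=b\,m(0)+\int\nu(dt)\int_{(t-s_0)^+}^tm(s)\,ds.
\end{equation}

\begin{prop}\label{p:rep}
For $f\in\sH(Q,r)$ and $x\in D\cap B(Q,r/2)$,
\begin{equation}\label{e:rep}
c\iint a_{s+t}(x)V(dt)\Gamma(ds)\le f(x)\le Cv_{t_r}(x)\int e^{-\lambda_rs}\,\Gamma(ds).
\end{equation}
In particular, $f(x)\ge c\,a_{2s_0}(x)V(s_0)\Gamma[0,s_0]$ for every $s_0>0$.
\end{prop}

\begin{proof}
If $t<L_\sigma$, then $T_t<\sigma$. So before time $L_\sigma$ the process $Y^D$ can leave $D\cap B(Q,\sqrt3r/2)$ only by dying. Since $f$ is regular harmonic in this set, the strong Markov property of $Y^D$ at $L_\sigma$, and then of $Z$ at $\sigma$, gives
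$$
f(x)=\E_xf(Y^D_{L_\sigma})=\E_x\big[(P^D_{O_\sigma}f)(Z_\sigma);\sigma<\tau\big].
$$
By independence and Lemma \ref{l:sigma}(iii),
\begin{equation}\label{e:over}
c\int_0^\infty a_s(x)\,\E m(O_s)\,ds\le f(x)\le C\int_0^\infty k_s(x)\,\E m(O_s)\,ds.
\end{equation}
Split $[0,\infty)$ into the range of $T$ and its gaps. For Borel $G\ge0$ this gives
$$
\int_0^\infty G(s)m(O_s)\,ds=b\,m(0)\int_0^\infty G(T_t)\,dt+\sum_t\int_0^{\Delta T_t}G(T_{t-}+s)\,m(\Delta T_t-s)\,ds.
$$
By the compensation formula, $\E m(O_s)\,ds=(V*\Gamma)(ds)$. Now \eqref{e:rep} follows from \eqref{e:over}, the inequality $k_{s+t}\le e^{-\lambda_rs}k_t$, and \eqref{e:ak}.
\end{proof}

We first apply this at a fixed scale. For $f\ge0$ put
$$
N(f):=b\la f,1\ra+\int\la f,u_t\ra\,\nu(dt).
$$

\begin{prop}\label{p:fixed}
There is $C=C(D,\phi,\psi,r)$ such that for all $Q\in\overline D$ and $f\in\sH(Q,r)$,
$$
C^{-1}N(f)\,h(x)\le f(x)\le CN(f)\,\E_x\zeta,\qquad x\in D\cap B(Q,r/2).
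$$
\end{prop}

\begin{proof}
Here constants may depend on $D,\phi,\psi,r$. Then $w\asymp1$ on $D$, so $m(s)\asymp\la f,S_s\ra$ by symmetry. Thus $\Gamma[0,\infty)\asymp N(f)$, and the upper bound follows from \eqref{e:rep}.

By \eqref{e:compact}, $D\cap B(Q,r/2)$ contains a ball $B(A,2r_1)$ with $r_1$ independent of $Q$. By \eqref{e:dynkin} and Lemma \ref{l:sigma}(ii), there is $s_0\le1$ such that $a_{2s_0}\ge1/2$ on $B(A,r_1)$. By \eqref{e:Gamma},
$$
\Gamma[0,s_0]\ge c\Big(b\la f,1\ra+\int_{(0,s_0]}\la f,u_t\ra\,\nu(dt)\Big).
$$
Since $b+\int_{(0,s_0]}t\,\nu(dt)>0$, the right side is at least $c\la f,h\ra$ by \eqref{e:uh}. The remaining part of $N(f)$ is at most $\nu(s_0,\infty)\la f,h\ra$. Hence $\Gamma[0,s_0]\ge cN(f)$, and Proposition \ref{p:rep} gives $f\ge cN(f)$ on $B(A,r_1)$.

It follows from \eqref{e:stay} that $m\ge cN(f)$ on $[0,1]$. By the compensation formula, $\P(O_s>1)\le V(s)\nu(1,\infty)$, which is at most $1/2$ for $s\le s_1$ if $s_1\le t_r$ is small. Since $a_s$ is non-increasing in $s$, \eqref{e:over}, \eqref{e:ak} and \eqref{e:uh} give
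\[
f(x)\ge cN(f)\int_0^{s_1}a_s(x)\,ds\ge cN(f)u_{t_r}(x)\ge cN(f)h(x).\qedhere
\]
\end{proof}

\begin{prop}\label{p:scale}
Suppose that \eqref{e:F} holds. There are $\widehat R$ and $C$, depending only on $d,\phi,R_D,C_0$, such that for $Q\in\overline D$, $r\le\widehat R$ and $f\in\sH(Q,r)$,
$$
f(x)\le C\,\frac{v_{t_r}(x)}{V(t_r)S_{t_r}(y)}\,f(y),\qquad x,y\in D\cap B(Q,r/2).
$$
\end{prop}

\begin{proof}
We first show that $m$ cannot decrease quickly. Let $K\ge2$, $0<s\le Kt_r$ and $R:=c_1K^{1/(2\delta_1)}r$, and assume $R\le1$. By \eqref{e:j}, we can make $\Phi(R)/(Kt_r)$ as large as we wish by choosing $c_1\ge1$ large, independently of $K$. Then \eqref{e:dynkin} and \eqref{e:F} give, for $z\in D$,
$$
\P_z(\tau>s,\,|Z_s-z|<R)\ge S_s(z)-\frac{Cu_s(z)}{\Phi(R)}\ge\frac{u_s(z)}{2C_0s}\ge\frac{u_{t_r}(z)}{2C_0Kt_r}.
$$
Moreover $w\ge c(R/r)^{-d-2}w(z)$ on $D\cap B(z,R)$. With $n:=1+(d+2)/(2\delta_1)$, we obtain from \eqref{e:w} that $\int_0^{t_r}P^D_{s'}w\,ds'\le c_2K^nt_rP^D_sw$. Integrating this against $P^D_tf$ gives
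\begin{equation}\label{e:back}
\mu(t):=\frac1{t_r}\int_t^{t+t_r}m(s')\,ds'\le c_2K^nm(t+s),\qquad t\ge0,\ 0<s\le Kt_r.
\end{equation}
Averaging over $s\in((K-1)t_r,Kt_r)$ yields $\mu(t)\le c_2K^n\mu(t+(K-1)t_r)$. Fix $K$ so that $c_2K^n\le e^{c_0(K-1)/2}$. The requirement $R\le1$ now determines $\widehat R$. Iterating, and using \eqref{e:back} for the last step, we get $\mu(t)\le Ce^{\lambda_r(t'-t)/2}m(t')$ for all $t'>t$. Summing over $t=0,t_r,2t_r,\dots$ below $t'$ gives
\begin{equation}\label{e:back2}
\int_0^{t'}e^{-\lambda_r(t'-s)}m(s)\,ds\le Ct_rm(t'),\qquad t'>0.
\end{equation}

By Lemma \ref{l:sigma}(ii) and \eqref{e:F}, there is $c_3\in(0,1/2)$ such that $s_0:=c_3t_r$ satisfies $a_{2s_0}(y)\ge S_{2s_0}(y)/2\ge S_{t_r}(y)/2$. For $t>s_0$, averaging \eqref{e:back2} over $t'\in(t-s_0,t)$ shows that
$$
\int_0^te^{-\lambda_r(t-s)}m(s)\,ds\le C\int_{(t-s_0)^+}^tm(s)\,ds,
$$
and this is trivial for $t\le s_0$. Integrate against $\nu(dt)$. By \eqref{e:Gamma} and Proposition \ref{p:rep},
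$$
\int e^{-\lambda_rs}\,\Gamma(ds)\le C\,\Gamma[0,s_0]\le\frac{Cf(y)}{V(t_r)S_{t_r}(y)}.
$$
The upper bound in \eqref{e:rep} completes the proof.
\end{proof}

\begin{thm}[Carleson estimate]\label{t:carleson}
Let $D$ be a bounded $\kappa$-fat open set. There are $\widehat R$ and $C$, depending only on $d,\phi,R_D,\kappa$, such that for $Q\in\overline D$, $r\le\widehat R$ and $f\in\sH(Q,r)$,
$$
f(x)\le Cf(y)\qquad\text{for all }x,y\in D\cap B(Q,r/2)\text{ with }\delta_D(y)\ge\kappa r/2.
$$
\end{thm}

\begin{proof}
Combine Lemma \ref{l:jump} and Proposition \ref{p:scale} with $v_{t_r}\le V(t_r)$ and \eqref{e:stay}.
\end{proof}

\section{Boundary Harnack principle in bounded open sets}\label{s:bhp}

We first identify the only possible decay rate. Fix a ball $B(x_0,3r_0)\subset D$, and put $B_0:=B(x_0,r_0)$.

\begin{lemma}\label{l:g}
If \eqref{e:bhp} holds for some $r\le r_0$, then, with $C$ independent of $r$,
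\begin{equation}\label{e:rate}
\frac{f(x)}{h(x)}\le Cc_r\frac{f(y)}{h(y)}\qquad\text{for }Q\in\partial D,\ \ f\in\sH(Q,r),\ \ x,y\in D\cap B(Q,r/2).
\end{equation}
\end{lemma}

\begin{proof}
The function $g(x):=\E_x\int_0^\zeta\1_{B_0}(Y^D_s)\,ds=\int P^D_t\1_{B_0}(x)V(dt)$ belongs to $\sH(Q,r)$. So it suffices to show that $g\asymp h$. Choose $a$ with $V(a\Phi(R_D))>V(\Phi(R_D))$. Lemma \ref{l:jump} with radius $R_D$ and \eqref{e:uh} give $g\ge ch$. On $B(x_0,2r_0)$ the function $g$ is bounded and $h\ge c$. For other $x$, \eqref{e:dynkin} gives $g(x)\le\P_x(\tau^Z_{B(x,r_0)}\le\tau)\sup_z\E_z\zeta\le Ch(x)$.
\end{proof}

Choose $\xi_1,\xi_2\in\partial D$ with $|\xi_1-\xi_2|=R_D$. The next lemma explains why the exponent $1/2$ appears in every bounded open set.

\begin{lemma}\label{l:extreme}
Let $\xi\in\{\xi_1,\xi_2\}$.
\begin{itemize}
\item[\rm(i)] If $y\in D$ and $\Phi(2|y-\xi|)<s\le t\le1$, then $u_t(y)\le C(t/s)^{1/2}u_s(y)$. In particular $u_s(y)\ge cs^{1/2}h(y)$.
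\item[\rm(ii)] For all small $t>0$ there is $x_t\in D$ with $|x_t-\xi|\ge r_0$, $S_t(x_t)\ge1/2$ and $h(x_t)\le Ct^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $D$ lies in a ball of radius $R_D$ whose boundary contains $\xi$. By \eqref{e:ball}, $u_t(z)\le C(t\Phi(|z-\xi|))^{1/2}$ on $D$. Write $s=\Phi(r)$. By \eqref{e:j},
$$
\la w_{\xi,r},u_t\ra\le Ct^{1/2}\Big(\Phi(r)^{-1/2}+\int_r^{R_D+1}\frac{d\varrho}{\varrho\,\Phi(\varrho)^{1/2}}\Big)\le C(t/s)^{1/2}.
$$
Now apply \eqref{e:fact}. For the second claim take $t=1$ and use \eqref{e:uh}.

(ii) For small $t$ the set $E:=\{x\in D:S_t(x)\ge1/2\}$ contains $x_0$. Let $B$ be the ball with center $\xi$ and radius $\sup_{x\in E}|x-\xi|+\Phi^{-1}(t)$. This radius lies in $[3r_0,R_D+1]$. Put $H:=\sup_{D\setminus B}h$, with $H:=0$ if $D\subset B$. By the strong Markov property and \eqref{e:ball},
\begin{equation}\label{e:hB}
h(z)\le C\Phi(\delta_B(z))^{1/2}+H,\qquad z\in D.
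\end{equation}
By \eqref{e:dynkin}, $\P_x(\Phi(|Z_t-x|)>s)\le Ct/s$ for all $s>0$, so $\E_x\Phi(|Z_t-x|)^{1/2}\le Ct^{1/2}$. If $x\in D\setminus B$, then $S_t(x)<1/2$ and $\delta_B(Z_t)\le|Z_t-x|$. Hence
$$
h(x)\le t+\E_x[h(Z_t);t<\tau]\le Ct^{1/2}+H/2.
$$
Thus $H\le Ct^{1/2}$. Choose $x_t\in E$ with $|x_t-\xi|\ge r_0$ and $\delta_B(x_t)\le2\Phi^{-1}(t)$, and use \eqref{e:hB}.
\end{proof}

Suppose now that $b=0$. For $i=1,2$ and $n\ge1$, choose a continuous function $\chi^i_n\ge0$ with compact support in $D\cap B(\xi_i,1/n)$ and $\la\chi^i_n,h\ra=1$. Put
$$
\omega^i_n(t):=\la\chi^i_n,u_t\ra\le1,\qquad N^i_n:=\int\omega^i_n(t)\,\nu(dt)\in(0,\infty).
$$
By Lemma \ref{l:extreme}(i),
\begin{equation}\label{e:omega}
\omega^i_n(s)\ge cs^{1/2},\qquad\omega^i_n(t)\le C(t/s)^{1/2}\omega^i_n(s),\qquad\Phi(2/n)\le s\le t\le1.
\end{equation}

\begin{lemma}\label{l:test}
Let $b=0$, $0<\eps\le1$, $Q\in\partial D$ with $|Q-\xi_i|\ge\eps$, and $r\vee n^{-1}\le\eps/4$. Put $U:=D\cap B(Q,r)$ and $f_n(x):=\E_x\chi^i_n(Y^D_{\tau_U})$. Then $f_n\in\sH(Q,r)$, and
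$$
c\int\omega^i_n(t)\int_0^\infty a_{s+t}(x)V(ds)\,\nu(dt)\le f_n(x)\le C(\eps)N^i_n\,v_{t_r}(x),\qquad x\in D\cap B(Q,r/2).
$$
The upper bound holds on all of $U$.
\end{lemma}

\begin{proof}
The function $f_n$ is bounded and regular harmonic in $U$. Since $f_n\ge\chi^i_n$ and $w\ge j(1\vee R_D)$ on $D$, we have $\int_0^tm(s)\,ds\ge c\,\omega^i_n(t)$. The lower bound follows from \eqref{e:rep} and the monotonicity of $a_s$.

As $b=0$, the closed range of $T$ is Lebesgue null and a.s.\ contains no jump time of $Z$. So $Y^D$ jumps only when $T$ does, and its jumping kernel is $J(z,y)=\int p^D(t,z,y)\nu(dt)$. By \eqref{e:off}, $\int J(z,y)\chi^i_n(y)\,dy\le C(\eps)N^i_n$ for $z\in U$. The L\'evy system formula gives $f_n(x)\le C(\eps)N^i_n\E_x\tau_U$, and Lemma \ref{l:exitY} applies.
\end{proof}

\begin{prop}\label{p:nec}
Suppose that $b=0$ and the BHP holds. There are $R_0\in(0,1]$ and $C$ such that for all $Q\in\partial D$ and $r\le R_0$,
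\begin{equation}\label{e:osc}
\frac{v_{t_r}(x)}{h(x)}\le Cc_r\frac{v_{t_r}(y)}{h(y)},\qquad x,y\in D\cap B(Q,r/2).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that $N^i_n\to\infty$ along a subsequence. The probability measure $\omega^i_n(t)\nu(dt)/N^i_n$ gives mass at most $\nu(s,\infty)/N^i_n$ to $(s,\infty)$, so it concentrates at $0$. Let $\eps:=1\wedge(R_D/2)$, let $|Q-\xi_i|\ge\eps$, and let $r$ be small. By Lemma \ref{l:test}, the right continuity of $a_s$ and \eqref{e:ak}, along the subsequence
$$
c\,v_{t_r}(x)\le\liminf f_n(x)/N^i_n\le\limsup f_n(x)/N^i_n\le Cv_{t_r}(x),\qquad x\in D\cap B(Q,r/2).
$$
So \eqref{e:rate} gives \eqref{e:osc} for such $Q$. Every $Q$ is at distance at least $\eps$ from $\xi_1$ or $\xi_2$. It therefore suffices to prove that both $(N^1_n)$ and $(N^2_n)$ are unbounded.

\emph{Step 2. If one sequence is unbounded, so is the other.} Let $(N^1_n)$ be unbounded. By Step 1 with $Q=\xi_2$ and \eqref{e:zeta}, $\E_x\zeta\le Ch(x)$ near $\xi_2$. Let $x\to\xi_2$. By \eqref{e:V} and Lemma \ref{l:extreme}(i), $V(t)\le Ct^{1/2}$ for $t\le1$. That is, $\psi(\lambda)\ge c\lambda^{1/2}$ for $\lambda\ge1$. This forces $\int_{(0,1]}t^{1/2}\nu(dt)=\infty$, since otherwise $\lambda^{-1/2}\psi(\lambda)\to0$ by dominated convergence. By \eqref{e:omega}, $N^2_n\to\infty$.

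\emph{Step 3. The sequences cannot both be bounded.} Put $s_k:=2^{-k}$ and $\pi_k:=\int_{(s_k/4,s_k/2]}V\,d\nu$ for $k\ge0$. We claim that
\begin{equation}\label{e:pi}
\sum_k\pi_k=\infty.
\end{equation}
Indeed, $c\le V(s)\psi(1/s)\le V(s)\int(1\wedge t/s)\,\nu(dt)\le2\int V(t\wedge s)\,\nu(dt)$ for all $s>0$. If \eqref{e:pi} were false, the last integral would tend to $0$ as $s\to0$.

Assume that both sequences are bounded. Passing to subsequences, we may suppose that the monotone functions $\omega^i_n$ converge pointwise to limits $\omega^i$. These are concave, satisfy \eqref{e:omega} for all $0<s\le t\le1$, and have $\int\omega^i\,d\nu<\infty$.

Fix $Q\in\partial D\setminus\{\xi_i\}$ and a small $r$. By \eqref{e:rate} and the upper bound in Lemma \ref{l:test}, $f_n\le Ch$ on $D\cap B(Q,r/2)$, uniformly in $n$. The lower bound and Fatou's lemma then give $\int\omega^i(t)V(t)a_{2t}(x)\,\nu(dt)\le Ch(x)$ on this set. By Lemma \ref{l:sigma}(ii), $S_{2t}\le a_{2t}+Ch$. Hence
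\begin{equation}\label{e:sum}
\sum_k\pi_k\,\omega^i(s_k)\,S_{s_k}(x)\le Ch(x)
\end{equation}
near $Q$. The left side is bounded on $D$, so \eqref{e:sum} also holds on compact subsets of $D$. By compactness it holds on $D\setminus B(\xi_i,r_0)$.

Put $\beta_k:=s_k^{-1/2}\omega^2(s_k)$. By \eqref{e:omega}, $\beta_k\ge c$, and $\beta_{k'}\le c_1\beta_k$ for $k'\le k$. Taking $i=2$ and the point $x=x_{s_k}$ of Lemma \ref{l:extreme}(ii) in \eqref{e:sum}, we find
\begin{equation}\label{e:one}
\sup_k\pi_k\beta_k<\infty.
\end{equation}
Fix an integer $l\ge1$ with $2^{l/2}\ge4c_1$. Take $i=1$ in \eqref{e:sum} and use $S_{s_k}\ge(u_{s_{k-l}}-u_{s_k})/s_{k-l}$. Integrate against $\chi^2_n$ and let $n\to\infty$. Since $\omega^1(s_k)\ge cs_k^{1/2}$, Fatou's lemma gives
\begin{equation}\label{e:two}
\sum_{k\ge l}\pi_ks_k^{-1/2}\big(\omega^2(s_{k-l})-\omega^2(s_k)\big)<\infty.
\end{equation}
Let $E:=\{k\ge l:\omega^2(s_{k-l})<2\omega^2(s_k)\}$. For $k\ge l$ outside $E$, the $k$-th term of \eqref{e:two} is at least $\pi_k\beta_k$. So $\sum_{k\notin E}\pi_k<\infty$. For $k\in E$ we have $\beta_k\ge2^{l/2-1}\beta_{k-l}\ge2\beta_{k'}$ for all $k'\le k-l$. Thus $\beta_k$ at least doubles over any $l$ consecutive steps in $E$. By \eqref{e:one}, $\sum_{k\in E}\pi_k\le C\sum_{k\in E}\beta_k^{-1}<\infty$. This contradicts \eqref{e:pi}.
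\end{proof}

\begin{thm}\label{t:bhp}
Let $D$ be a bounded open set and let $\psi$ be unbounded. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The BHP holds for $Y^D$.
\item[\rm(b)] There is $C$ such that $\E_x\zeta\le C\,\E_x\tau$ for all $x\in D$.
\item[\rm(c)] For each $r\le1$ there is $c_r$ such that $f(x)/\E_x\tau\le c_rf(y)/\E_y\tau$ for all $Q\in\partial D$, $f\in\sH(Q,r)$ and $x,y\in D\cap B(Q,r/2)$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{p:fixed}, (b) implies (c), and (c) clearly implies (a). Assume (a). If $b>0$, then $\zeta\le\tau/b$ and (b) holds. If $b=0$, then \eqref{e:osc} and \eqref{e:zeta} show that $\E_x\zeta/h(x)$ is bounded near each boundary point. It is also bounded on compact subsets of $D$, so (b) follows by compactness.
\end{proof}

\begin{remark}
(1) The necessity arguments, here and in Proposition \ref{p:necsi}, apply the BHP only to $g$ and $f_n$. Near $Q$ these functions are bounded by multiples of $h$ and $V(h)$. Suppose $h$ vanishes continuously on $\partial D$, as it does in Lipschitz sets. Then, by Lemma \ref{l:class}, our criteria are unchanged if the BHP is formulated for continuously vanishing functions, as in \cite{KSV20}.

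(2) Compound Poisson subordinators must be excluded. If $T$ is a Poisson process, then $f=P^D_1f$ on $D\cap B(Q,r)$ for $f\in\sH(Q,r)$. In a $C^{1,1}$ set $p^D(1,x,y)\asymp h(x)h(y)$ by \cite[Theorem 1.5]{CKS}, so the BHP holds. But (b) fails, because $\inf_x\E_x\zeta>0$.
\end{remark}

\section{Scale invariant boundary Harnack principle}\label{s:si}

\begin{prop}\label{p:necsi}
If the scale invariant BHP holds, then
\begin{equation}\label{e:C}
v_t(x)\le C\,\frac{V(t)}t\,u_t(x),\qquad x\in D,\ 0<t\le1.
\end{equation}
\end{prop}

\begin{proof}
If $b>0$, then $V(t)\asymp t$ on $(0,1]$ and there is nothing to prove. Let $b=0$. Put $W(s):=V(s)/s$, so that $W(t)\le2W(s)$ for $s\le t$. For $Q\in\partial D$ and $r\le R_0$ let
$$
\bar u(r):=\sup\{u_{t_r}(y):y\in D\cap B(Q,r/2)\}\in(0,t_r].
$$
The constants below do not depend on $Q$ or $r$. By \eqref{e:fact} with $t=\infty$, we may replace $h$ by $u_{t_r}$ in \eqref{e:osc}. By \eqref{e:V}, $v_{t_r}(y)/u_{t_r}(y)\le2W(u_{t_r}(y))$. Hence
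\begin{equation}\label{e:up}
v_{t_r}(x)\le CW(\bar u(r))\,u_{t_r}(x),\qquad x\in D\cap B(Q,r/2).
\end{equation}

Let $x\in D\cap B(Q,r/4)$ and $\varrho:=\Phi^{-1}(\bar u(r))$. Then
$$
\la w_{x,\varrho},u_{t_r}\ra\le\bar u(r)\|w_{x,\varrho}\|_1+t_r\int_{|z|\ge r/4}j(|z|)\,dz\le C.
$$
So $u_{t_r}(x)\le Cu_{\bar u(r)}(x)$ by \eqref{e:fact}, and \eqref{e:V} gives
$$
v_{t_r}(x)\ge v_{\bar u(r)}(x)\ge cW(\bar u(r))\,u_{t_r}(x).
$$
Similarly, for $r\le r'\le R_0$, splitting at $|z-Q|=r'/2$ gives $\la w_{Q,r},u_{t_{r'}}\ra\le C(1+\bar u(r')/t_r)$. Thus $u_{t_{r'}}(x)\le C(1+\bar u(r')/t_r)u_{t_r}(x)$. Combining these bounds with $v_{t_r}\le v_{t_{r'}}$ and with \eqref{e:up} at the scale $r'$, we get
\begin{equation}\label{e:scales}
W(\bar u(r))\le C\big(1+\bar u(r')/t_r\big)W(\bar u(r')),\qquad r\le r'\le R_0.
\end{equation}

Given $r$, let $r'$ be the largest of $r,2r,4r,\dots$ with $r'\le R_0$ and $\bar u(r')\le t_r$. By \eqref{e:scales}, $W(\bar u(r))\le CW(\bar u(r'))$. If $2r'\le R_0$, then $t_r<\bar u(2r')\le4t_{r'}$, and \eqref{e:scales} for the pair $(r',2r')$ gives $W(\bar u(r'))\le CW(t_r)$. If $2r'>R_0$, then $\bar u(r')\ge c$ by \eqref{e:compact}, and the same bound holds because $W(t_r)\ge V(1)/2$. In both cases $W(\bar u(r))\le CW(t_r)$.

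Now \eqref{e:up} proves \eqref{e:C} for $t=t_r$, $r\le R_0$ and $\delta_D(x)<r/2$. If $\delta_D(x)\ge r/2$, then $u_{t_r}(x)\ge ct_r$ and \eqref{e:C} is trivial. For $\Phi(R_0)\le t\le1$, use Theorem \ref{t:bhp} and \eqref{e:uh}.
\end{proof}

\begin{thm}\label{t:si}
Let $D$ be a bounded open set and let $\psi$ be unbounded.
\begin{itemize}
\item[\rm(i)] If \eqref{e:B} holds, then there are $\widehat R$ and $C$ such that for all $Q\in\partial D$, $r\le\widehat R$ and $f\in\sH(Q,r)$,
$$
\frac{f(x)}{\E_x\tau}\le C\,\frac{f(y)}{\E_y\tau},\qquad x,y\in D\cap B(Q,r/2).
$$
\item[\rm(ii)] Suppose that $D$ is $\kappa$-fat, or that the upper bound in \eqref{e:psi} holds with some $\gamma_2<1$. Then the scale invariant BHP, \eqref{e:B} and \eqref{e:C} are equivalent.
\end{itemize}
\end{thm}

\begin{proof}
(i) By \eqref{e:V}, condition \eqref{e:B} implies \eqref{e:F}. Proposition \ref{p:scale} and \eqref{e:B} then give $f(x)/S_{t_r}(x)\le Cf(y)/S_{t_r}(y)$. By \eqref{e:F} and \eqref{e:fact}, $S_{t_r}(x)/S_{t_r}(y)\asymp h(x)/h(y)$.

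(ii) By (i) and Proposition \ref{p:necsi}, it remains to deduce \eqref{e:B} from \eqref{e:C}, and for this it suffices to have \eqref{e:F}. For $\kappa$-fat sets this is Lemma \ref{l:jump}. In the other case $V(t)\le C\eps^{-\gamma_2}V(\eps t)$ for $\eps,t\le1$. By \eqref{e:V} and \eqref{e:C},
$$
u_{\eps t}\le\frac{2\eps t}{V(\eps t)}\,v_t\le C\eps^{1-\gamma_2}u_t\le u_t/2
$$
for a small fixed $\eps$. Hence $u_{\eps t}\le u_t-u_{\eps t}\le tS_{\eps t}$, which is \eqref{e:F} for times up to $\eps$. For times in $[\eps,1]$, use \eqref{e:compact} and Lemma \ref{l:jump}.
\end{proof}

\begin{example}\label{x:gap}
Without the hypothesis in (ii), condition \eqref{e:C} is not sufficient and \eqref{e:B} is not necessary. Let $Z$ be the Cauchy process, so that $\Phi(r)=r$. For $n\ge n_0$, with $n_0$ large, put $Q_n:=2^{-n}e_1$, $r_n:=2^{-n^2}$ and
$$
B_n:=B(x_n,r_n/n^2),\quad x_n:=Q_n+r_nn^{-2}e_1,\qquad B'_n:=B(y_n,r_n/n),\quad y_n:=Q_n-r_ne_1/4.
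$$
Obtain $D$ from $B(0,1/4)$ by removing $0$ and the balls $\overline{B(Q_n,2r_n)}$, and then adding all $B_n$ and $B'_n$. Let $b=0$ and $\nu(dt)=t^{-2}\log^{-2}(e/t)\1_{(0,1)}(t)\,dt$. Then $V(t)\asymp t\log(e/t)$ for $t\le1$.

We check \eqref{e:C}. We have $v_t\le Cu_t\log(e/t)+C\int_0^tu_s\,ds/s$. By Lemma \ref{l:jump}, $u_s(x)\le c_1sS_s(x)$ for $s\le1$, unless $x\in B_n\cup B'_n$ and $s\in[r_n/n^2,10r_n]$. The non-exceptional times contribute at most $c_1u_t(x)$ to the integral. Since $s^{-1/c_1}u_s(x)$ is non-decreasing on $[10r_n,1]$, the exceptional times contribute at most
$$
C(\log n)(1\wedge r_n/t)^{1/c_1}u_t(x)\le Cu_t(x)\log(e/t).
$$
So \eqref{e:C} holds.

Next we show that the scale invariant BHP fails. Let $U:=D\cap B(Q_n,r_n)=B_n\cup B'_n$. Started from $z$, the Cauchy process hits $\overline{B(Q_k,2r_k)}$ with probability at most $C(r_k/|z-Q_k|)^{d-1}$. For large fixed $K$ and $n_0$, these probabilities add up to at most $1/2$ when $Kr_n<|z-Q_n|<2Kr_n$. So $h\ge c$ on this annulus, and \eqref{e:fact} gives $h\asymp u_{r_n}/r_n$ on $U$. By \eqref{e:dynkin}, $u_{r_n}$ is comparable on each of the two balls to the mean exit time from that ball. Thus $h\le Cn^{-2}$ on $B_n$ and $h\le Cn^{-1}$ on $B'_n$, with matching lower bounds on the concentric balls of half the radius.

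Put $f(x):=\P_x(Y^D_{\tau_U}\in B_0)$. For $x\in U$ we have $f(x)=\E_x\int_0^{\tau_U}q(Y^D_s)\,ds$, where $q:=\int P^D_t\1_{B_0}\,\nu(dt)$. By Lemma \ref{l:jump} and \eqref{e:dynkin}, on $U$,
$$
ch\le q\le C\int u_t\,\nu(dt)\le C\int_0^{r_n}t\,\nu(dt)+Cu_{r_n}/r_n\le C(n^{-2}+h).
$$
By Lemma \ref{l:exitY} and \eqref{e:V}, $\E_{x_n}\tau_U\le CV(r_n/n^2)$ and $\sup_Uf\le Cn^{-1}V(r_n/n)$. By \eqref{e:dynkin}, $Y^D$ reaches $B'_n$ from $x_n$ with probability at most $Cn^{-2}$. Therefore
$$
f(x_n)/h(x_n)\le CV(r_n/n^2)+Cn^{-1}V(r_n/n)\le Cn^{-1}V(r_n/n).
$$
On the other hand, $f(y_n)/h(y_n)\ge c\,\E_{y_n}V(\tau^Z_{B(y_n,r_n/(2n))})\ge cV(r_n/n)$. By Lemma \ref{l:g}, $c_{r_n}\ge cn$.

In particular \eqref{e:F} fails in $D$, by Theorem \ref{t:si}(i). So in the same set \eqref{e:B} fails for $\psi(\lambda)=\lambda$, although the scale invariant BHP then holds by \cite{BKK08}.
\end{example}

\section{Explicit criteria and failure of BHP}\label{s:explicit}

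We need a classical lemma of Bari and Stechkin \cite{BS}.

\begin{lemma}\label{l:BS}
Let $G>0$ be a Borel function on $(0,1]$ with $G(s)\ge G(t)/2$ for $t/2\le s\le t$. Then $\int_0^tG(s)\,ds/s\le CG(t)$ for all $t\le1$ if and only if there are $\eps,C'>0$ such that $G(s)\le C'(s/t)^\eps G(t)$ for all $s\le t\le1$. The constants depend only on each other.
\end{lemma}

\begin{proof}
Put $I(t):=\int_0^tG(s)\,ds/s\ge G(t)/4$. If $I\le CG$, then $I\asymp G$ and $I(t)\le CtI'(t)$ a.e., so $t^{-1/C}I(t)$ is non-decreasing. The converse follows by integration.
\end{proof}

\begin{thm}\label{t:explicit}
Let $\psi$ be unbounded.
\begin{itemize}
\item[\rm(i)] If \eqref{e:I} fails, then the BHP fails in every bounded open set.
\item[\rm(ii)] Let $D$ be a bounded union of open balls of a common radius, for instance a bounded $C^{1,1}$ open set. Then the BHP holds if and only if \eqref{e:I} holds. The scale invariant BHP holds if and only if the lower bound in \eqref{e:psi} holds with some $\gamma_1>1/2$.
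\end{itemize}
\end{thm}

\begin{proof}
Condition \eqref{e:I} means that $\int_0^1V(s)s^{-3/2}ds<\infty$.

(i) The function $\widetilde V(s):=\inf_{a>0}(1+s/a)V(a)$ is concave and non-decreasing, and $V\le\widetilde V\le2V$. So $\widetilde V(s)=\int(s\wedge t)\,\mu(dt)$ for a measure $\mu$ on $(0,\infty]$. If the BHP holds in $D$, Theorem \ref{t:bhp} gives $\int u_t(x)\,\mu(dt)\le Ch(x)$. Let $x\to\xi_1$. By Lemma \ref{l:extreme}(i), $\int(t\wedge1)^{1/2}\mu(dt)<\infty$. Since $\int_0^1(s\wedge t)s^{-3/2}ds\le4(t\wedge1)^{1/2}$, we obtain \eqref{e:I}.

(ii) The set $D$ is $\kappa$-fat, so $u_t\asymp tS_t$ for $t\le1$. Let $x\in D$ and $s=\Phi(r)\le t\le1$. Apply \eqref{e:ball} to one of the balls containing $x$. It shows that $u_t\ge c(st)^{1/2}$ on a subset of $B(x,r)$ of measure at least $cr^d$. Hence $\la w_{x,r},u_t\ra\ge c(t/s)^{1/2}$, and \eqref{e:fact} gives $S_s(x)\le C(t/s)^{1/2}S_t(x)$. By Lemma \ref{l:extreme}(i), the reverse inequality holds, up to a constant, when $\Phi(2|x-\xi_1|)<s$. Consequently, for $t\le1$,
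$$
\sup_{x\in D}\frac{v_t(x)}{S_t(x)}\asymp t^{1/2}\int_0^ts^{-1/2}V(ds)=V(t)+\frac{t^{1/2}}2\int_0^t\frac{V(s)}{s^{3/2}}\,ds.
$$
Since $v_1(x)\asymp\E_x\zeta$ and $S_1\asymp h$, the case $t=1$ shows that \eqref{e:A} is equivalent to \eqref{e:I}. By Lemma \ref{l:BS} with $G(s)=s^{-1/2}V(s)$, \eqref{e:B} is equivalent to the stated lower scaling of $\psi$. Now apply Theorems \ref{t:bhp} and \ref{t:si}.
\end{proof}

In a $C^{1,1}$ set $h\asymp\Phi(\delta_D)^{1/2}$, so we recover the decay rate of \cite{KSV20}. For stable subordinators the answer in a general set is given by a single number. Let $p(D)$ be the infimum of all $p\ge0$ for which there is $C$ with
$$
S_s(x)\le C(t/s)^pS_t(x),\qquad x\in D,\ 0<s\le t\le1.
$$

\begin{corollary}\label{c:stable}
Let $\psi(\lambda)=\lambda^\gamma$ with $0<\gamma<1$, and let $D$ be a bounded open set. The scale invariant BHP holds if and only if $\gamma>p(D)$. One always has $p(D)\ge1/2$, and $p(D)<1$ if $D$ is $\kappa$-fat.
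\end{corollary}

\begin{proof}
Here $V(t)=ct^\gamma$. The first claim follows from Theorem \ref{t:si} and Lemma \ref{l:BS} with $G(s)=s^\gamma S_s(x)$. Together with Theorem \ref{t:explicit}(i) it gives $p(D)\ge1/2$. The last claim follows from \eqref{e:F} and Lemma \ref{l:BS} with $G(s)=sS_s(x)$.
\end{proof}

\begin{example}
Let $Z$ be isotropic $\alpha$-stable, and let $\psi(\lambda)=\lambda^\gamma$ with $0<\gamma<1$. Let $D$ be the interior of the convex hull of the origin and a closed ball not containing it. Near the origin $D$ coincides with a circular cone $\mathcal C$, and elsewhere it is locally $C^{1,1}$. Let $\beta\in[\alpha/2,\alpha)$ be the homogeneity degree of the Martin kernel of $\mathcal C$ with pole at infinity. By \cite[Lemma 3]{BG},
$$
\P_x(\tau^Z_{\mathcal C}>t)\asymp\big(1\wedge t^{-1/\alpha}\delta_{\mathcal C}(x)\big)^{\alpha/2}\big(1\wedge t^{-1/\alpha}|x|\big)^{\beta-\alpha/2}.
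$$
By \eqref{e:dynkin}, for $t\le1$ and fixed $\varrho>0$, the quantity $u_t(x)$ is determined up to constants by $D\cap B(x,\varrho)$. Using \eqref{e:ball} and \eqref{e:F}, we see that $S_t(x)$ satisfies the displayed estimate for $t\le1$, with $\delta_D$ in place of $\delta_{\mathcal C}$. Hence $p(D)=\beta/\alpha$. For $x$ on the axis and close to the origin,
$$
\E_x\zeta/h(x)\ge c\int_{|x|^\alpha}^1s^{\gamma-\beta/\alpha-1}\,ds.
$$
So the scale invariant BHP holds if $\gamma>\beta/\alpha$, and the BHP fails if $\gamma\le\beta/\alpha$. As the aperture tends to zero, $\beta\to\alpha$ by \cite{BSS}. Thus for every $\gamma<1$ there is a bounded convex domain in which the BHP fails, while the Carleson estimate holds by Theorem \ref{t:carleson}.
\end{example}

\end{document}
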